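\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Real zeros of multiple zeta-functions]{On the Matsumoto--Matsusaka--Tanackov conjecture about real zeros of multiple zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11M06, 30C15}
\keywords{Multiple zeta-function, real zeros, completely monotone functions}

\begin{abstract}
Let $\zeta_r(s)$ be the Euler--Zagier multiple zeta-function of depth $r$ with all arguments equal to $s$. Matsumoto, Matsusaka and Tanackov conjectured that, for $2\le k\le r$, it has exactly $\lfloor r/k\rfloor$ zeros between the poles $1/k$ and $1/(k-1)$, all simple. We prove this for every $r$ and $k$. For $r\ge3$ we also show that $\zeta_r$ has no nonreal zero in the region $|s-1|\le1$, $|\arg s|\le\pi/4$, which does not depend on $r$. Finally, we prove that $\zeta_r$ has exactly $r-1$ zeros in $(-2,0)$, the interval missing from their theorem on negative zeros. This completes the count of the real zeros in every depth.
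\end{abstract}

\maketitle

\section{\bf Introduction}

For an integer $r\ge1$ and $\Re s>1$, the multiple zeta-function with identical arguments is
\[
\zeta_r(s)=\sum_{1\le n_1<\dots<n_r}(n_1\cdots n_r)^{-s}.
\]
Put $Z_r(s)=(-1)^r\zeta_r(s)$ and $Z_0=1$. Newton's identities give
\begin{equation}\label{partition}
Z_r(s)=\sum_{m_1+2m_2+\dots+rm_r=r}\ \prod_{j=1}^r\frac1{m_j!}\left(\frac{-\zeta(js)}{j}\right)^{m_j};
\end{equation}
see \cite{Kamano} and \cite[Section 2]{MMT}. This continues $\zeta_r$ meromorphically to $\mathbb C$. Its poles are the points $1/k$ with $1\le k\le r$, and the pole at $1/k$ has order $\lfloor r/k\rfloor$ \cite[Theorem 4.2]{MMT}.

The only real zeros of $\zeta(s)$ are the negative even integers. These are also zeros of $\zeta_r$, but for $r\ge2$ there are others. Matsumoto and Sh\=oji \cite{MS} computed zeros of $\zeta_2$, among them $0.6268\ldots$, and the complex zeros of $\zeta_2$ were recently studied by Matsumoto, Onozuka and Wakabayashi \cite{MOW}. For the analogous questions about real zeros of the Hurwitz zeta-function, see Matsusaka \cite{Mat} and Endo and Suzuki \cite{ES}.

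General depth was taken up by Matsumoto, Matsusaka and Tanackov \cite{MMT}. They proved that $\zeta_r$ has no zero in $[0,1/r)$, and that it has exactly $r-1$ zeros in $(-2n,-2n+2)$ for each $n\ge2$. There are plainly no zeros in $(1,\infty)$. This leaves the interval $(-2,0)$ and the intervals between the poles. For the latter, computations with $r\le10$ led them to the following statement.

\begin{conjecture}[Matsumoto--Matsusaka--Tanackov, {\cite[Section 4.2]{MMT}}]\label{conj}
For $2\le k\le r$, the function $\zeta_r(s)$ has exactly $\lfloor r/k\rfloor$ zeros in $(1/k,1/(k-1))$, and they are all simple.
\end{conjecture}

We determine the zeros in all of the remaining intervals.

\begin{theorem}\label{main}
Conjecture~\ref{conj} is true for every $r$ and $k$.
\end{theorem}

In particular, the number of zeros in $(0,1)$ is
\[
\sum_{k=2}^r\lfloor r/k\rfloor=r\log r-2(1-\gamma)r+O(\sqrt r),
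\]
where $\gamma$ is Euler's constant. This formula was obtained conditionally in \cite{MMT}. Our proof also controls the complex zeros in the fixed region
\[
\Omega=\{s:\ |s-1|<1,\ |\arg s|<\pi/4\}.
\]

\begin{theorem}\label{complex}
For $r\ge3$, every zero of $\zeta_r(s)$ in $\overline\Omega$ is real.
\end{theorem}

\begin{theorem}\label{negative}
For $r\ge2$, the function $\zeta_r(s)$ has exactly $r-1$ zeros in $(-2,0)$. They are simple, and there is one in each interval
\[
\left(-\frac{2j+1}{r},-\frac{2j}{r}\right),\qquad 1\le j\le r-1.
\]
\end{theorem}

The positive zeros are separated by explicit rational numbers.

\medskip\noindent
\textbf{Example.} For $r=6$ and $k=2$, Proposition~\ref{nodes} shows that $\zeta_6$ has the signs $-,+,-,+$ at $8/15$, $2/3$, $10/13$, $12/13$. The zeros computed in \cite{MMT} are $0.5496\ldots$, $0.6967\ldots$ and $0.8485\ldots$.
\medskip

The terms of \eqref{partition} cancel heavily, so we work with the entire function $\sum_rZ_r(s)x^r$. For $0<s<1$ it is an elementary function times a completely monotone one. This expresses $Z_r(s)$ as an integral of quantities $\Im(e^{i\phi}J)$, with $\phi$ explicit and $\Re J>0$. Where $\cos\phi=0$ the unknown $\Im J$ drops out, and we obtain $\lfloor r/k\rfloor$ sign changes. The argument principle on $\partial\Omega$ then shows that there are no other zeros. Near $s=0$ we use \eqref{partition} on this contour, and elsewhere we use a saddle-point estimate whose constants are good enough for every $r\ge3$.

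Matching sign changes against a global count is the method of Rankin and Swinnerton-Dyer \cite{RSD}. Testing signs at Chebyshev nodes, where an uncontrolled term disappears, is a device used by Pathak \cite{Pathak} for generalized Ramanujan polynomials. The asymptotic theory of products with zeros $n^s$ is classical; see Barnes \cite{Barnes}. We use Hankel's integral and Binet's formulas for the gamma function as in \cite[Chapter XII]{WW}.

\section{\bf Preliminaries}

\subsection{The generating function}
Let $\Re s>0$ and $\rho=1/s\notin\mathbb Z$. For an integer $K>1/\Re s$, formula \eqref{partition} gives
\begin{equation}\label{product}
G(x):=\sum_{r\ge0}Z_r(s)x^r
=\exp\Bigl(-\sum_{j<K}\frac{\zeta(js)x^j}{j}\Bigr)
\prod_{n\ge1}\Bigl(1-\frac{x}{n^s}\Bigr)\exp\Bigl(\sum_{j<K}\frac{x^j}{jn^{js}}\Bigr).
\end{equation}
Thus $G$ is entire, with simple zeros at the points $n^s$. From now on assume $\Re\rho\ge1/2$, and write
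\[
2\pi i\rho=-\Delta+iH,\qquad \lambda=\frac1{1-e^{2\pi i\rho}},\qquad
t=e^z,\qquad x=e^{s(z+i\pi/2-\log2\pi)}.
\]
Then $H\ge\pi$, and $x$ has period $2\pi i\rho$ as a function of $z$. Define
\[
S(z)=e^{-\lambda t}G(x),\qquad U(z)=\frac{S(z)}{1-e^{-t}},
\]
and consider the strips
\[
\mathcal S_0=\{-\pi\le\Im z\le0\},\qquad \mathcal S_1=\{0\le\Im z\le H-\pi\}.
\]
The zeros of $S$ are the points $\log(2\pi n)-i\pi/2$ and their translates by $2\pi i\rho\mathbb Z$. Hence $S$ has no zeros in $\mathcal S_1$, and $U$ has neither zeros nor poles in $\mathcal S_0$. Since $\lambda e^{2\pi i\rho}=\lambda-1$, we have $S(z+2\pi i\rho)=(e^t-1)U(z)$. Therefore
\begin{equation}\label{jump}
(1-e^{-|t|})\,U(z)=
\begin{cases}S(z),&\Im z=0,\\ -S(z+2\pi i\rho),&\Im z=-\pi.\end{cases}
\end{equation}
On $\mathcal S_1$ we take the branch of $\log S$ that tends to $0$ as $\Re z\to-\infty$. On $\mathcal S_0$ we take the branch of $\log U$ with $\Im\log U=\Im\log S$ on $\mathbb R$. Both depend continuously on $s$.

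Put $\beta(t)=t/(e^t-1)$. Let $Y$ and $\Theta$ be independent random variables, with $\Pr(Y>y)=\beta(e^y)$ and $\Theta$ uniform on $(0,\pi)$. Set $V=Y-i\Theta$ and $W=ie^V/(2\pi)$, so that $|\arg W|<\pi/2$. Integration by parts gives $\E e^{-vY}=-v\Gamma(1-v)\zeta(1-v)$ for $\Re v<0$, and this extends to $\Re v<1$. It follows that $\E Y=0$, and that the functional equation of $\zeta$ can be written as
\begin{equation}\label{FE}
\zeta(v)=-\tfrac12\,\E W^{-v}\qquad(\Re v<1).
\end{equation}

\begin{lemma}\label{factor}
For $\Re\rho>1/2$ and $z\in\mathcal S_1$,
\begin{equation}\label{logS}
\log S(z)=-\tfrac12\,\E\log\bigl(1-e^{s(z-V)}\bigr).
\end{equation}
Here $\log(1-e^{s\omega})$ is the branch on $0<\Im\omega<H$ that tends to $0$ as $\Re\omega\to-\infty$.
\end{lemma}

\begin{proof}
First let $1<s<2$ and $\Im z=\pi\rho-\pi/2$, so that $x=-X<0$. We have
\[
\log(1+q)=\frac1{2\pi i}\int_{(c_0)}\frac{\pi q^v}{v\sin\pi v}\,dv\qquad(0<c_0<1,\ |\arg q|<\pi).
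\]
Sum this over $q=Xn^{-s}$ with $\rho<c_0<1$, and move the line to $0<c_0<\rho$. The result is
\[
\log G(-X)=\frac{\pi X^\rho}{\sin\pi\rho}+\frac1{2\pi i}\int_{(c_0)}\frac{\pi\zeta(sv)X^v}{v\sin\pi v}\,dv.
\]
The first term is $\lambda t$. By \eqref{FE} and Fubini's theorem, the second is $-\frac12\E\log(1+XW^{-s})$. This is \eqref{logS}.

Both sides of \eqref{logS} are holomorphic in $(z,\rho)$ on the connected set where $\rho\notin\mathbb Z$ and $0<\Im z<H-\pi$, so they agree there. They are continuous up to the edges of the strip, because $V$ has a bounded, exponentially decaying planar density.
\end{proof}

For real $0<s<2$ and real $z$, differentiating \eqref{logS} and integrating over $\Theta$ gives
\begin{equation}\label{edge}
-\frac{S'}{S}(z)=\frac1{2\pi i}\,\E\Bigl[\log\bigl(1-e^{s(z-Y+i\pi)}\bigr)-\log\bigl(1-e^{s(z-Y+i0)}\bigr)\Bigr].
\end{equation}

\subsection{Logarithmic derivatives}
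We need two inequalities for $t>0$:
\begin{equation}\label{beta}
\beta(t)\le\frac{2}{2+t^2},\qquad -t\beta'(t)\le\frac49.
\end{equation}
The first follows from the exponential series and $\frac12+\frac{t^2}{24}+\frac{t^3}{120}\ge\frac t3$. The second says that $4(e^t-1)^2-9t(te^t-e^t+1)\ge0$. By its Taylor series, this expression is at least
\[
t^2\Bigl(4-\frac t2-\frac{2t^2}3-\frac{t^3}8+\frac{2t^4}{45}+\frac{3t^5}{80}+\frac{t^6}{70}\Bigr).
\]
For $t\le1.8$ the first four terms in the bracket have a positive sum. For $t\ge1.8$ the negative terms total at most $0.65t^3$ in size, while the others total at least $0.67t^3$, since $4+t^6/70\ge0.47t^3$.

\begin{lemma}\label{logder}
Put
\[
\kappa=\frac s4+\frac16,\qquad c=\frac56+\frac{|s|^2}{16}.
\]
Then $|S'/S+\kappa|\le c$ on $\mathcal S_1$. The function $U'/U$ is bounded on $\mathcal S_0$, and $|U'/U+\kappa|\le c$ at the points of $\mathcal S_0$ with $|t|\ge2\sqrt2$.
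\end{lemma}

\begin{proof}
Let $\Re\rho>1/2$ and let $z$ be interior to $\mathcal S_1$. By \eqref{logS},
\[
-\frac{S'}{S}(z)=\frac s4+\frac s4\,\E\coth\frac{s(z-V)}2 .
\]
For real $p,y$ with $|y|\le\pi/2$,
\[
|\coth(p+iy)|^2=1+\frac{\cos2y}{\sinh^2p+\sin^2y}\le1+\frac1{p^2+y^2}.
\]
Hence $|S'/S+s/4|\le\frac12\E(|s|^2/4+d^{-2})^{1/2}$, where $d$ is the distance from $z-V$ to $2\pi i\rho\mathbb Z$. By \eqref{beta}, the density of $V$ is at most $4/(9\pi)$. It is supported on a strip of height $\pi\le H$, which injects into $\mathbb C/2\pi i\rho\mathbb Z$. So $\Pr(d<y)\le4y^2/9$, and
\begin{equation}\label{Sbound}
\Bigl|\frac{S'}{S}+\frac s4\Bigr|\le\frac49\int_0^{3/2}\Bigl(1+\frac{|s|^2y^2}{4}\Bigr)^{1/2}dy\le\frac23+\frac{|s|^2}{16}.
\end{equation}
By continuity this holds on all of $\mathcal S_1$, and also when $\Re\rho=1/2$. The first assertion follows.

By \eqref{jump}, on either edge of $\mathcal S_0$ the function $-U'/U$ equals $\beta(|t|)$ plus a value of $-S'/S$ on $\mathcal S_1$. It tends to $1$ as $\Re z\to-\infty$. The segments $|t|=2\pi(n+\frac12)$ are at distance $\gg1/n$ from the zeros of $S$, so by \eqref{product} it is bounded on them by a power of $n$. The Phragm\'en--Lindel\"of principle shows that it is bounded on $\mathcal S_0$.

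Consequently $-U'/U-s/4$ is the Poisson integral of its boundary values. It is the sum of a term bounded as in \eqref{Sbound} and the Poisson integral of $\beta(|t|)$. By \eqref{beta}, the latter lies between $0$ and $\Re\bigl(\sqrt2/(\sqrt2+it)\bigr)$. For $|t|\ge2\sqrt2$ it therefore lies in $[0,1/3]$, within $1/6$ of $1/6$.
\end{proof}

\subsection{Estimates for real \texorpdfstring{$s$}{s}}
In this subsection $0<s<2$ and $\rho\notin\mathbb Z$. Define
\[
F(z)=-ie^{s(z+i\pi/2)/2}\times\begin{cases}U(z),&z\in\mathcal S_0,\\ S(z),&z\in\mathcal S_1.\end{cases}
\]
Thus $F$ has two boundary values on $\mathbb R$.

\begin{lemma}\label{expansion}
For each $N\ge0$, uniformly in both strips as $\Re z\to+\infty$,
\[
F(z)=\sum_{j=0}^NZ_j(-s)x^{-j}+O(|x|^{-N-1}).
\]
\end{lemma}

\begin{proof}
We have $\log(1-e^{s\omega})=s\omega-i\pi+\log(1-e^{-s\omega})$ and $\E V=-i\pi/2$. So on $\mathcal S_1$, \eqref{logS} becomes $\log F=-\frac12\E\log(1-W^s/x)$. The density of $Y$ decays doubly exponentially at $+\infty$, so the event $|W^s|>|x|/2$ contributes $O(|x|^{-N-1})$. Expanding the logarithm elsewhere and using \eqref{FE}, we get
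\[
\log F=-\sum_{j=1}^N\frac{\zeta(-js)}{j}x^{-j}+O(|x|^{-N-1}).
\]
With \eqref{partition}, this proves the claim on $\mathcal S_1$. By \eqref{jump} it holds on both edges of $\mathcal S_0$. Since $U'/U$ is bounded, the Phragm\'en--Lindel\"of principle extends it to $\mathcal S_0$.
\end{proof}

On the middle line of $\mathcal S_0$ write $t=-2\pi iw$ with $w>0$, and put $T=\pi\cot\pi\rho$. Then $x=w^s$, $\lambda t=(T-i\pi)w$ and $U=iB(w)$, where
\begin{equation}\label{Bdef}
G(w^s)=2\sin(\pi w)\,e^{Tw}B(w).
\end{equation}
The function $B$ is real and has no zeros. It is asymptotic to $1/(2\pi w)$ at $0$, so it is positive. By Lemma~\ref{expansion}, it is asymptotic to $(2\pi w)^{-s/2}$ at infinity.

Recall that a function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure. Products of such functions are completely monotone, and so is a positive function $B$ for which $-B'/B$ is completely monotone \cite[Chapters 1 and 5]{SSV}.

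\begin{lemma}\label{CM}
For $0<s<1$, the function $B$ is completely monotone.
\end{lemma}

\begin{proof}
By \eqref{jump} and \eqref{edge}, the real part of $-U'/U$ on $\mathbb R$ is
\[
g(t)=\frac{1+\beta(t)}2+\frac1{2\pi}\,\E\arg\bigl(1-t^se^{-sY}e^{i\pi s}\bigr).
\]
Both terms are decreasing in $t$, and $g$ falls from $1$ to $s/2$. By reflection in the middle line, the real part on the lower edge is $g(|t|)$. The Poisson formula gives
\[
-\frac{B'(w)}{B(w)}=\frac{s}{2w}+\frac2\pi\int_0^\infty\frac1w\arctan\Bigl(\frac{\tau}{2\pi w}\Bigr)\,\bigl(-dg(\tau)\bigr).
\]
For $q>0$, the function $w^{-1}\arctan(q/w)$ is the Laplace transform of $y\mapsto\int_0^{qy}v^{-1}\sin v\,dv$, which is nonnegative. Hence $-B'/B$ is completely monotone.
\end{proof}

\subsection{The argument of \texorpdfstring{$\zeta$}{zeta} on a segment}

\begin{lemma}\label{argzeta}
Let $\varphi(p)$ be the continuous argument of $-\zeta(p+ip)$ with $\varphi(0)=0$. Then
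\[
1.13\,p\le\varphi(p)\le2.45\,p\qquad(0\le p\le7/3).
\]
\end{lemma}

\begin{proof}
Write $(v-1)\zeta(v)=\pi^{v/2}\xi(v)/\Gamma(1+v/2)$ and $\psi=\Gamma'/\Gamma$. Then
\[
\varphi(p)=\varphi_0(p)+\int_0^pD(p+iy)\,dy,
\]
where
\[
\varphi_0(p)=\frac\pi4+\arctan(2p-1),\qquad
D(v)=\frac{\log\pi}2-\frac12\Re\psi\Bigl(1+\frac v2\Bigr)+\Re\frac{\xi'}{\xi}(v).
\]
The zeros $\varrho$ of $\xi$ satisfy $|\Im\varrho|>14$, and $\sum\Re(1/\varrho)=0.02309\ldots$ \cite[Chapter 12]{Dav}. Pairing $\varrho$ with $1-\varrho$ gives $\sum_{\Im\varrho>0}(\Im\varrho)^{-2}<0.0233$. The Hadamard product then gives $|\xi'/\xi(v)|\le0.05|v-\frac12|$ for $|v-\frac12|\le3$, and $\Re\xi'/\xi(v)\ge0$ for $\Re v\ge1$. For $v=p+iy$ with $0\le y\le p$, the series for $\psi$ and Binet's formula give
\[
\psi(1+p/2)\le\Re\psi(1+v/2)\le\log|1+v/2|.
\]

Using $\psi(1)>-0.578$, $\psi(1.2)>-0.29$ and $\psi(1.5)>0$, we obtain these upper bounds:
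\[
\begin{array}{c|ccc}
 &p\le0.4&0.4\le p\le1&1\le p\le7/3\\ \hline
\varphi_0(p)/p&1.48&1.67&1.58\\
D&0.90&0.78&0.73
\end{array}
\]
They prove $\varphi(p)\le2.45p$.

For $p\le2$ we have $\varphi_0(p)\ge p$ and $D>0.16$. Indeed, $D\ge\frac12\log\pi-\frac14\log\frac52-0.06$ if $p\le1$, and $D\ge\frac12\log\pi-\frac14\log5$ if $1\le p\le2$. For $2\le p\le7/3$, the Euler product gives $\varphi(p)\ge\pi-\log\zeta(2)>2.64>1.13p$.
\end{proof}

\section{\bf Sign changes of \texorpdfstring{$\zeta_r(s)$}{zeta r(s)} between the poles}

\begin{proposition}\label{nodes}
Let $k\ge2$ and $k-1<\rho<k$, and put
\[
\Psi(\rho)=\bigl(\lfloor r/\rho\rfloor+1\bigr)(\rho-k+1).
\]
If $\Psi(\rho)=j+\frac12$ for an integer $j$, then $(-1)^jZ_r(1/\rho)>0$.
\end{proposition}

\begin{proof}
Put $s=1/\rho$, $u=rs$, $n=\lfloor u\rfloor$ and $e_n(y)=\sum_{m=0}^ny^m/m!$. The strip $-\pi/2<\Im z<H-\pi/2$ corresponds to the $x$-plane cut along $[0,\infty)$. In this cut plane consider $S(z)e_n(\lambda t)x^{-r-1}$.

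Near $x=0$ we have $Se_n(\lambda t)=G(x)\bigl(1+O(|x|^{(n+1)\rho})\bigr)$, and $(n+1)\rho>r$. Hence the integral over a small circle tends to $2\pi iZ_r(s)$. At infinity $S=O(|x|^{-1/2})$, by Lemma~\ref{expansion} and the identities $S(z)=(1-e^{-t})U(z)$ and $S(z+2\pi i\rho)=(e^t-1)U(z)$. Since $n\rho\le r$, the integral over a large circle tends to $0$. The values on the two sides of the cut are conjugate, so Cauchy's theorem and \eqref{Bdef} give
\[
Z_r(s)=\frac s\pi\int_0^\infty2\sin(\pi w)B(w)\,\Im\bigl[e^{i\pi w}e_n((T-i\pi)w)\bigr]\frac{dw}{w^{u+1}}.
\]
Differentiating $e^{-qw}e_n((T+q)w)$ with respect to $q$ shows that
\[
\Im\bigl[e^{i\pi w}e_n((T-i\pi)w)\bigr]=\frac{w^{n+1}}{2i\,n!}\int_{-i\pi}^{i\pi}(T+q)^ne^{-qw}\,dq.
\]

By Lemma~\ref{CM}, $B(w)w^{n-u}=\int e^{-yw}\,dm(y)$ for a nonzero positive measure $m$ on $(0,\infty)$. The $q$-integral is $O(1/(1+w))$ and $0\le u-n<1$. So the behaviour of $B$ at $0$ and at infinity allows us to apply Fubini's theorem, and
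\[
Z_r(s)=\frac{s}{n!}\int_0^\infty\left(\frac1i\int_{-i\pi}^{i\pi}\frac{(T+q)^n\,dq}{(y+q)^2+\pi^2}\right)dm(y).
\]
Replace the inner path by the broken line from $-i\pi$ through $-T$ to $i\pi$. No pole is crossed, and we obtain
\[
Z_r(s)=\frac{2s}{n!}\int_0^\infty\Im\bigl[(T+i\pi)^{n+1}J(y)\bigr]dm(y),\qquad
J(y)=\int_0^1\frac{\tau^n\,d\tau}{(y-T+\tau T+i\pi\tau)^2+\pi^2}.
\]
The last denominator has positive real part for $\tau<1$. Thus $\Re J(y)>0$.

Finally, $\arg(T+i\pi)=\pi(\rho-k+1)$, so $(T+i\pi)^{n+1}$ has argument $\pi\Psi(\rho)$. If $\Psi(\rho)=j+\frac12$, the integrand is a positive multiple of $(-1)^j\Re J(y)$.
\end{proof}

\begin{proposition}\label{lower}
For $2\le k\le r$, the function $\zeta_r$ has at least $\lfloor r/k\rfloor$ distinct zeros in $(1/k,1/(k-1))$.
\end{proposition}

\begin{proof}
On $(k-1,k)$ the function $\Psi$ is left-continuous and piecewise linear, and all its jumps are downward. Its limits at the two ends are $0$ and $\lfloor r/k\rfloor+1$. It therefore takes the values $j+\frac12$, $0\le j\le\lfloor r/k\rfloor$, at an increasing sequence of points. By Proposition~\ref{nodes}, the signs of $Z_r(1/\rho)$ at these points alternate.
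\end{proof}

\section{\bf Zeros of \texorpdfstring{$\zeta_r(s)$}{zeta r(s)} in the region \texorpdfstring{$\Omega$}{Omega}}

Let $r\ge3$ and $s_1=7(1-i)/(3r)$. Let $\mathcal L$ be the part of the lower boundary of $\Omega$ that runs from $s_1$ to $2$. With $\sigma=\Re s$, it has two parts.
\begin{itemize}
\item On the \emph{segment} from $s_1$ to $1-i$, we have $s=\sigma(1-i)$, $H=\Delta=\pi/\sigma\ge\pi$ and $|\lambda^{-1}-1|\le e^{-\pi}$.
\item On the \emph{arc} from $1-i$ to $2$, we have $H=\pi$, $|s|^2=2\sigma$, $\sigma+|\Im s|\ge2$ and $\frac12\le\lambda<1$.
\end{itemize}

\subsection{A saddle-point estimate}
For $s\in\mathcal L$, take $\kappa$ and $c$ from Lemma~\ref{logder} and put
\[
u=rs,\qquad \nu=u+\kappa=a-ib,\qquad A=a+b,\qquad z_*=\log(\nu/\lambda)=\ell-i\vartheta.
\]
Since $\nu=(r+\frac14)s+\frac16$ and $r\sigma\ge7/3$, we have throughout $\mathcal L$
\begin{equation}\label{par1}
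a\ge2.5,\quad 0\le b\le a,\quad \pi b\le a\Delta,\quad |\nu|\ge3.4,\quad A\ge4.8,\quad e^\ell\ge3.27,
\end{equation}
and
\begin{equation}\label{par2}
c^2\le0.31a,\qquad c\le0.353a,\qquad c\le0.2A.
\end{equation}
For the first inequality in \eqref{par2}, use $a\ge\max(\frac52+\frac\sigma4,\frac{13\sigma}4+\frac16)$. By convexity it is enough to check $\sigma=0,\frac79,1,2$. In addition,
\begin{align*}
&b\ge7/3,\quad b\ge0.48A,\quad c\le0.96,\quad 0.7\le\vartheta\le0.83&&\text{on the segment},\\
&a\ge3.4,\quad A\ge6.6,\quad \vartheta=\arctan(b/a)&&\text{on the arc}.
\end{align*}
Define $\mu$ by $\Gamma(1+\nu)=\sqrt{2\pi\nu}\,\nu^\nu e^{-\nu+\mu}$, with the branch in Binet's first formula. That formula gives $|\mu|\le1/(12a)\le1/30$.

\begin{proposition}\label{saddle}
For $s\in\mathcal L$,
\begin{equation}\label{asym}
Z_r(s)=\frac{s}{\sqrt{2\pi\nu}}\exp\Bigl(u\Bigl(\log2\pi-\frac{i\pi}2-z_*\Bigr)+\nu-\mu\Bigr)\,U(z_*)\,(1+\eta),\qquad|\eta|<1.
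\end{equation}
\end{proposition}

\begin{proof}
On $-\pi\le\Im z\le H$ define the piecewise holomorphic function
\[
f(z)=e^{\lambda t-uz}\times\begin{cases}U(z),&z\in\mathcal S_0,\\ S(z),&z\in\mathcal S_1,\\ -U(z-2\pi i\rho),&z\in\mathcal S_0+2\pi i\rho.\end{cases}
\]
The value $f(z_*)$ is taken from $\mathcal S_0$. Since $\rho u=r$ is an integer, $G(x)e^{-uz}$ equals $f(z)+f(z+2\pi i\rho)$ on $\mathcal S_0$, and it equals $f(z)$ on $\mathcal S_1$.

Let $\Im P=-\pi$ and $\Im Q=0$. A path from $P$ through $Q$ to $P+2\pi i\rho$ winds once around $x=0$. So Cauchy's formula becomes
\begin{equation}\label{cauchy}
Z_r(s)=\frac{s}{2\pi i}\,e^{u(\log2\pi-i\pi/2)}\int_{\mathcal C}f(z)\,dz,
\end{equation}
where $\mathcal C$ runs from $P$ to $Q+2\pi i\rho$, and passes from one strip to the next at $Q$ and at $P+2\pi i\rho$.

Write $\delta=z-z_*=p+i\theta$. For $p\ge0$, apply Lemma~\ref{logder} along the straight line from $z_*$ to $z$. This gives
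\begin{equation}\label{local}
\frac{f(z)}{f(z_*)}=\chi\exp\bigl(\nu(e^\delta-1-\delta)+\epsilon\bigr),\qquad|\epsilon|\le c|\delta|.
\end{equation}
The factor $\chi$ comes from the jumps \eqref{jump}. It is $1$ on $\mathcal S_0$, and it always lies between $1-e^{-3.27}$ and the reciprocal of this number. So $|\chi-1|\le0.04$. Note also that
\begin{equation}\label{repart}
\Re\bigl(\nu(e^\delta-1-\delta)\bigr)=a(e^p\cos\theta-1-p)+b(e^p\sin\theta-\theta).
\end{equation}

We use the classical path of steepest descent for Hankel's integral,
\[
\delta(\theta)=\log\frac{\theta}{\sin\theta}+i\theta,\qquad|\theta|<\pi.
\]
On it $e^\delta-1-\delta=-v^2/2$, where $v$ increases through $\mathbb R$. With $h=1-\theta\cot\theta$, we have
\[
v^2=2h+\log\bigl((1-h)^2+\theta^2\bigr)\le h^2+\theta^2=|e^\delta-1|^2.
\]
Hence $|d\delta/dv|\le1$ and $|\delta|\le|v|$. Hankel's formula gives
\[
I:=\int e^{-\nu v^2/2}\,d\delta=i\sqrt{2\pi/\nu}\;e^{-\mu}.
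\]
Put $N=\sqrt{2\pi/|\nu|}$. Then $|I|>0.96N$, and $N$ is at least as large as both $\sqrt{2\pi/A}$ and $2^{-1/4}\sqrt{2\pi/a}$.

Let $\theta_0=2.3$, so that $\theta_0+\vartheta<\pi$ and $p_0:=\Re\delta(\theta_0)=1.126\ldots$. We form $\mathcal C$ from four pieces.
\begin{itemize}
\item $\mathcal C_1$ follows $\Im z=-\pi$ from $P$ to $+\infty$, and returns along $\theta=-\theta_0$ to $\delta(-\theta_0)$. Between these two lines $f$ decays doubly exponentially.
\item $\mathcal C_2$ is the curve $\delta(\theta)$ with $|\theta|\le\theta_0$.
\item $\mathcal C_3$ goes horizontally from $\delta(\theta_0)$ to $\delta=i\theta_0$, and then vertically to $\Im z=H$.
\item $\mathcal C_4$ follows $\Im z=H$ to $Q+2\pi i\rho$.
\end{itemize}
Here $Q$ and $P+2\pi i\rho$ are chosen as the last points of $\mathcal C_2\cup\mathcal C_3$ on $\Im z=0$ and on $\Im z=H-\pi$, respectively. We estimate the integral of $f/f(z_*)$ over each piece. For $\mathcal C_1$, $\mathcal C_3$ and $\mathcal C_4$, each bound below, divided by the appropriate lower bound for $N$, decreases in its parameter. It therefore suffices to evaluate it at the least admissible value.

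\smallskip\noindent\emph{The piece $\mathcal C_2$.}
Since $c^2\le0.31a$,
\[
\int_{\mathbb R}e^{-av^2/2+c|v|}\,dv=\frac{2e^{c^2/(2a)}}{\sqrt a}\int_{-c/\sqrt a}^\infty e^{-y^2/2}\,dy\le1.67\sqrt{2\pi/a}.
\]
On $\mathcal C_2$ we have $|\chi e^\epsilon-1|\le e^{c|v|}-1+0.04e^{cv}\mathbf 1_{v>0}$. The right side exceeds $1$ when $|\theta|>\theta_0$, so it also covers the omitted tails of $I$. Thus the integral over $\mathcal C_2$ differs from $I$ by at most
\[
(0.67+0.02\cdot1.67)\sqrt{2\pi/a}<0.84N.
\]

\smallskip\noindent\emph{The piece $\mathcal C_1$.}
On $\theta=-\theta_0$, $p\ge p_0$, the expression \eqref{repart} is at most $-a(3+p)$. This half-line contributes at most $e^{-2.8a}/(0.64a)$.

On $\Im z=-\pi$ we have $p\ge\Delta$, so $\pi b\le ap$. Also $\Re(\nu e^\delta)=\Re(\lambda t)\le-0.99|\nu|e^p$ there. As $\pi c-a\le0.27$,
\[
\log\Bigl|\frac{f(z)}{f(z_*)}\Bigr|\le-0.99|\nu|(1+p)-a+c(p+\pi)\le0.27-0.99|\nu|-0.63|\nu|p.
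\]
Integrating over $p\ge0$, we find that $\mathcal C_1$ contributes less than $0.02N$ in all.

\smallskip\noindent\emph{The piece $\mathcal C_3$.}
On the horizontal part, \eqref{repart} is at most $-1.55A$ at $p=0$, and its derivative in $p$ is at most $-0.75a$. This part contributes at most $1.04\cdot1.13\,e^{-1.09A}$.

On the vertical part, $|f/f(z_*)|\le1.04e^{-g(\theta)}$, where
\[
g(\theta)=a(1-\cos\theta)+b(\theta-\sin\theta)-c\theta.
\]
If $s$ is on the arc, then $2.3\le\theta\le5\pi/4$, so $g\ge0.76A$ with $A\ge6.6$. If $s$ is on the segment, then $g\ge0.48A(\theta+1-\sin\theta-\cos\theta)-0.2A\theta$. This is at least $A(0.28\theta+0.43)$ for $2.3\le\theta\le5.5$, and at least $A(0.28\theta-0.21)$ for $\theta\ge5.5$. In both cases $\mathcal C_3$ contributes less than $0.02N$.

\smallskip\noindent\emph{The piece $\mathcal C_4$.}
Translation by $-2\pi i\rho$ carries $\mathcal C_4$ into the part $\theta=\vartheta$, $0\le p\le\Delta$ of the real axis. For $z\in\mathcal S_0$ we have $f(z+2\pi i\rho)=-e^{-t}f(z)$. So the logarithm of the modulus of the integrand is at most
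\[
t\Re(\lambda-1)-a(1+p)+cp+(c-b)\vartheta.
\]
On the arc, $\lambda<1$ and $(c-b)\vartheta\le c^2/(4a)$. The displayed expression is then at most $0.08-a-0.64ap$, with $a\ge3.4$. On the segment, convexity gives
\[
t|\lambda-1|=|\nu|e^{p-\Delta}\le\sqrt2\,a\,(e^{-\pi}+p/\pi),
\]
and the expression is at most $-0.96-0.93a-0.19ap$. In both cases $\mathcal C_4$ contributes less than $0.07N$.

\smallskip
Adding the four estimates gives $\bigl|\int_{\mathcal C}f/f(z_*)-I\bigr|<0.95N<|I|$. Since $f(z_*)=e^{\nu-uz_*}U(z_*)$, formula \eqref{asym} follows from \eqref{cauchy}.
\end{proof}

\subsection{Counting the zeros}

\begin{proposition}\label{upper}
For $r\ge3$, the function $\zeta_r$ has no zeros on $\partial\Omega$. It has at most $\sum_{k=2}^r\lfloor r/k\rfloor$ zeros in $\Omega$, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $s=\sigma(1-i)$ with $0\le r\sigma\le7/3$. By Lemma~\ref{argzeta}, every term of \eqref{partition} is nonzero and has an argument in $[-2.45r\sigma,-1.13r\sigma]$. This interval has length at most $3.08<\pi$. Hence $Z_r\ne0$ between $0$ and $s_1$, and the change of its argument along this path is less than $-2.63$.

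By Proposition~\ref{saddle}, $Z_r\neq0$ on $\mathcal L$ as well, and a continuous argument there is
\[
\mathcal A(s)=\arg s-\tfrac12\arg\nu+\Im\Bigl(u\Bigl(\log2\pi-\frac{i\pi}2-z_*\Bigr)+\nu-\mu\Bigr)+\Im\log U(z_*)+\arg(1+\eta).
\]
At $s=2$ we have $S(z)=(1-e^{-t})/t$, and $z_*,\nu,\mu,\eta$ are real. Therefore $\mathcal A(2)=-\pi r$.

We next bound $\mathcal A(s_1)$ from below, beginning with $\Im\log S(\ell)$. Here $\sigma\le7/9$. Put $q=s_1(\ell-V)$, and fix $\Theta$. As $Y$ decreases, $\Re q$ increases and $\Im q=\sigma(\Theta+Y-\ell)$ decreases, and $q$ crosses the imaginary axis at the height $2\sigma\Theta\in(0,2\pi)$. So the logarithm in \eqref{logS} is
\[
\operatorname{Log}(1-e^q)\quad(\Re q\le0),\qquad q-i\pi+\operatorname{Log}(1-e^{-q})\quad(\Re q\ge0),
\]
with principal values. Its imaginary part is at most $3\pi/2$, and it is at most $0$ when $\Im q\le\pi$. The last condition holds if $Y\le2$, and $\Pr(Y>2)<0.005$. Hence $\Im\log S(\ell)>-0.02$.

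By Lemma~\ref{logder}, $\Re(-U'/U)\ge\Re\kappa-c\ge-2/3$ on the vertical line from $\ell$ to $z_*$. Thus
\[
\Im\log U(z_*)>-0.02-\tfrac23\vartheta>-0.58.
\]
At $s_1$ we also have $-\frac12\arg\nu>0.37$, $\Im\nu>-2.53$, and
\[
\Im\Bigl(u\Bigl(\log2\pi-\frac{i\pi}2-z_*\Bigr)\Bigr)=-\frac73\Bigl(\log2\pi-\ell+\frac\pi2-\vartheta\Bigr)>-3.56.
\]
Consequently
\[
\mathcal A(s_1)>-\frac\pi4+0.37-3.56-2.53-\frac1{30}-0.58-\frac\pi2>-8.7.
\]

Let $\Lambda$ be the change of $\arg Z_r$ along the lower boundary of $\Omega$ from $0$ to $2$. We have shown that
\[
\Lambda<-2.63+8.7-\pi r<2\pi-\pi r.
\]
Since $Z_r(0)>0$ and $(-1)^rZ_r(2)>0$, we have $\Lambda\equiv\pi r\pmod{2\pi}$. Hence $\Lambda\le-\pi r$.

By conjugation symmetry and the argument principle, the number of zeros in $\Omega$ minus the number of poles is $\Lambda/\pi\le-r$. By \eqref{partition}, there are at most $\sum_{k=1}^r\lfloor r/k\rfloor$ poles, counted with multiplicity. The bound follows.
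\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{complex}]
Let $r\ge3$. Proposition~\ref{lower} provides $\sum_{k=2}^r\lfloor r/k\rfloor$ distinct real zeros in $\Omega$, with $\lfloor r/k\rfloor$ of them in $(1/k,1/(k-1))$. By Proposition~\ref{upper}, they are simple and there are no others in $\overline\Omega$.

Let $r=2$. On $(1/2,1)$ we have $\zeta<0$ and $\zeta'/\zeta=1/(1-s)+D(s)>0$, with $D$ as in Lemma~\ref{argzeta}. Thus $\zeta_2'(s)=\zeta(s)\zeta'(s)-\zeta'(2s)>0$, and the zero given by Proposition~\ref{lower} is unique and simple.
\end{proof}

\section{\bf Zeros of \texorpdfstring{$\zeta_r(s)$}{zeta r(s)} in the interval \texorpdfstring{$(-2,0)$}{(-2,0)}}

In this section $0<s<2$, and we study $Z_r(-s)$. When $\rho$ is an integer, we define $S$ by \eqref{logS}. For real $z$, put
\[
M(z)=\frac{|S(z)|\,e^{(r+1/2)sz}}{e^t-1},\qquad
\Phi(z)=\frac{\pi s}{2}\Bigl(r+\frac12\Bigr)-\frac\pi2+\Im\log S(z).
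\]

\begin{proposition}\label{negformula}
If $rs\ge1$, then
\begin{equation}\label{sine}
Z_r(-s)=\frac{s}{\pi(2\pi)^{rs}}\int_{\mathbb R}M(z)\sin\Phi(z)\,dz.
\end{equation}
The function $\Phi$ is strictly increasing, and $\pi(rs-1)/2<\Phi<\pi rs/2$.
\end{proposition}

\begin{proof}
By continuity, it suffices to prove \eqref{sine} for $\rho\notin\mathbb Z$. By Lemma~\ref{expansion}, $Z_r(-s)$ is the limit of $\frac{s}{2\pi i}\int Fx^r\,dz$ over an upward vertical segment across $\mathcal S_0\cup\mathcal S_1$, as $\Re z\to+\infty$. Move this segment to $-\infty$, where $Fx^r=O(|t|^{rs+s/2-1})\to0$.

By \eqref{jump}, the two sides of the real axis contribute $\int_{\mathbb R}e^{-t}F(z-i0)x^r\,dz$. The other two edges contribute minus its conjugate, since $Fx^r$ is real on the middle line of $\mathcal S_0$. As $e^{-t}F(z-i0)x^r=(2\pi)^{-rs}Me^{i\Phi}$, we obtain \eqref{sine}.

By \eqref{edge},
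\[
\Phi'(z)=\frac1{2\pi}\,\E\log\left|\frac{1-e^{s(z-Y)}e^{i\pi s}}{1-e^{s(z-Y)}}\right|>0.
\]
By \eqref{logS}, the limits of $\Im\log S$ at $-\infty$ and $+\infty$ are $0$ and $\pi(2-s)/4$. This gives the bounds for $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
For $0<rs<2$, every term in \eqref{partition} for $Z_r(-s)$ is positive. For $2j-1\le rs\le2j$ with $j\ge1$, Proposition~\ref{negformula} shows that $Z_r(-s)$ has the sign $(-1)^{j-1}$. So all zeros lie in the ranges
\[
2j<rs<2j+1,\qquad1\le j\le r-1,
\]
and each range contains at least one. Fix $j$. It remains to show that the integral in \eqref{sine} has a derivative of sign $(-1)^j$ at each of its zeros in this range.

Put $K(\omega)=\omega\coth(s\omega/2)$. Differentiating \eqref{logS} with respect to $s$ gives
\begin{equation}\label{sder}
\partial_s(\log M+i\Phi)=\Bigl(r+\frac14\Bigr)\Bigl(z+\frac{i\pi}2\Bigr)-\frac14\,\E K(z-V).
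\end{equation}
For real $y$,
\[
|\Im K(y+i\pi)|=\frac{|\pi\sinh sy-y\sin\pi s|}{\cosh sy-\cos\pi s}\le\frac{2\pi|\sinh sy|}{\cosh sy-\cos\pi s}\le\pi r.
\]
The last inequality is clear if $\cos\pi s\le0$. Otherwise the quotient is at most $2\pi/|\sin\pi s|$, and $|\sin\pi s|\ge2/r$ because $1/r<s<2-1/r$.

The function $\Im K$ is bounded and harmonic on $0\le\Im\omega\le\pi$, and it vanishes on $\mathbb R$. Hence $|\Im K|\le\pi r$ on this strip, and \eqref{sder} gives $\partial_s\Phi>0$. Differentiating \eqref{sder} in $z$ and integrating over $\Theta$, we also get
\[
\partial_z\partial_s\log M=r+\frac14-\frac1{4\pi}\,\E\Im K(z-Y+i\pi)>0.
\]

In our range $|\Phi-j\pi|<\pi/2$. So $(-1)^j\cos\Phi>0$, and $(-1)^j\sin\Phi$ is increasing in $z$. If the integral in \eqref{sine} vanishes, then $\sin\Phi$ changes sign at some point $z_0$, and
\[
\frac{d}{ds}\int M\sin\Phi\,dz=\int M\bigl(\partial_s\log M(z)-\partial_s\log M(z_0)\bigr)\sin\Phi\,dz+\int M\,\partial_s\Phi\cos\Phi\,dz.
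\]
After multiplication by $(-1)^j$, the first integrand is nonnegative and the second is positive. The zero is therefore unique and simple.
\end{proof}

\section{\bf Concluding remarks}

Theorems~\ref{main} and \ref{negative}, together with \cite{MMT}, give the number of zeros of $\zeta_r$ on every part of the real line. Besides the negative even integers, there are $r-1$ zeros in $(-2n,-2n+2)$ for each $n\ge1$, and $\lfloor r/k\rfloor$ zeros in $(1/k,1/(k-1))$ for each $2\le k\le r$. There are no others.

The region $\Omega$ was chosen to keep the estimates short. Some restriction is necessary in a statement like Theorem~\ref{complex}, as the many nonreal zeros of $\zeta_2$ with $\Re s>1/2$ indicate \cite{MOW}. We do not know whether the angle $\pi/4$ can be replaced by any angle below $\pi/2$, in a disc about $0$ whose radius is independent of $r$.

\end{document}
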